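\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bfU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title[Strong laws for distance correlation]{Strong laws for the distance correlation of random fields with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent random fields are sampled $n$ times at $m_n\to\infty$ common random locations. Matsui, Mikosch, Roozegar and Tafakori proved, under moment conditions, that the sample distance correlation $R_n$ tends to zero in probability. We show that, without any moment condition, $R_n$ has conditional mean $O(n^{-1}\log n)$ and is almost surely $O(n^{-1+\vep}\log m_n)$. The first rate is optimal, and the second is optimal up to the factor $n^\vep$. We also determine when $R_n\to0$ almost surely. For nondecreasing $(m_n)$, this holds for all independent fields whose $L^2$-norms have logarithmic moments of orders $a$ and $b$ if and only if $ab+\min(a,b)\ge1$ or an explicit series depending on $(m_n)$ converges. For $a=b$ the critical order is $(\sqrt5-1)/2$.

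\smallskip\noindent
Keywords: distance correlation, random field, random locations, heavy tails, strong law of large numbers
\end{abstract}
\subjclass[2020]{Primary 60F15; Secondary 62E20, 62H20, 60G60}
\maketitle

\section{Introduction}
\subsection{Distance correlation and earlier work}
Distance covariance and distance correlation, with an exponent $\beta\in(0,2)$, were introduced for random vectors by Sz\'ekely et al.~\cite{SRB}. Their sample versions use only the $\beta$th powers of the distances between observations. Lyons \cite{Lyons} carried the theory over to metric spaces, and Sejdinovic et al.~\cite{SSGF} identified distance covariance with a kernel measure of dependence. Janson \cite{Janson} proved strong consistency for completely observed data in a metric space under moments of order $\beta$.

A process or a field is usually seen at finitely many points only. Versions of distance covariance for such data were studied by Matsui et al.~\cite{MMS} and Dehling et al.~\cite{DMMST} for processes, and by Matsui, Mikosch, Roozegar and Tafakori \cite{MMRT} for fields. These papers treat the numerator and the denominator of the sample distance correlation separately, and this requires moments. The ratio, however, is scale invariant and lies in $[0,1]$. It is therefore natural to ask how much integrability is needed for it to tend to zero under independence. We answer this question for the random location model of \cite{MMRT}.

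\subsection{Random fields observed at random locations}
Fix $\beta\in(0,2)$ and a bounded Borel set $B\subset\R^d$ of Lebesgue measure one. By a \emph{field} we mean a jointly measurable real random field on $B$ with square-integrable paths. It is \emph{degenerate} if it is a.s.\ constant as an element of $L^2(B)$. The norm of $L^2(B)$ is $\|\cdot\|_2$.

Let $(X_i,Y_i)$ be iid copies of a pair of fields $(X,Y)$, and let $\bfU=(\bfU_l)_{l\ge1}$ be iid uniform on $B$. At sample size $n$ all fields are observed at $\bfU_1,\dots,\bfU_{m_n}$, where $m_n\to\infty$. In the notation of \cite{MMRT}, $m_n=N_{p_n}$. The sample, the sequence $\bfU$ and the sequence $(m_n)$ are independent. We condition on $(m_n)$ throughout and so regard it as a deterministic sequence of positive integers. We write $\P_\bfU,\E_\bfU$ for probability and expectation given $\bfU$.

Put $|x|_m^2=m^{-1}\sum_{l\le m}x^2(\bfU_l)$ and define the $n\times n$ matrices
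\[
D=\big(|X_i-X_k|_{m_n}^\beta\big)_{i,k\le n},\qquad J=\mathrm{Id}-n^{-1}\one\one^\top,\qquad A=-\tfrac12JDJ .
\]
\emph{A prime marks the same object built from $Y$.} With the Frobenius inner product and norm, the sample distance covariance and correlation are
\[
T_n=\frac4{n^2}\langle A,A'\rangle,\qquad R_n=\frac{\langle A,A'\rangle}{\|A\|\,\|A'\|},
\]
where $0/0=0$. These are the statistics $T_{n,\beta}(X^{(p)},Y^{(p)})$ and $R_{n,\beta}(X^{(p)},Y^{(p)})$ of \cite{MMRT}.

The main result of \cite{MMRT} for this model, Theorem 2.6 there, concerns independent, bounded, stochastically continuous fields with Riemann square-integrable paths. It states that $T_n\to0$ and $R_n\to0$ in $\P_\bfU$-probability, for a.e.\ $\bfU$, under moment conditions. The conditions for $T_n$ imply that $\|X\|_2$ and $\|Y\|_2$ have moments of order $\beta$, and those for $R_n$ imply moments of order $2\beta$.

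We remove the assumptions on the paths and, for $R_n$, all moment conditions, and we find the optimal rate. We then settle almost sure convergence, where the answer is less expected: it can fail, but only if the number of locations grows \emph{too fast}.

The mechanism is as follows. For very heavy tails a single observation may dominate each sample. Then $R_n$ is near one if the same index dominates both samples, which has probability about $1/n$. With complete observations the dominant index changes about once per doubling of $n$. Coincidences therefore stop, like the simultaneous records of two independent sequences in Goldie and Resnick \cite{GR}. But each doubling of $m_n$ can also change the dominant index, by revealing a narrow peak of one of the paths. Such changes need ever larger peaks, so their number is limited by the logarithm of the norms.

\subsection{Outline of the paper}
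Section~\ref{sec:main} contains the conditions and the limit theorem, and Section~\ref{sec:opt} states its converses. The proofs are completed in Sections~\ref{sec:red}--\ref{sec:counter}. The letters $c,C$ stand for positive constants that may change from line to line. They may depend on $\beta$, on the laws of $X,Y$ and on fixed parameters.

\section{Limit theory at random locations}\label{sec:main}
\subsection{Technical conditions}
For $r=0,1,\dots$ let
\[
\tau_r=\inf\{n\ge1:\ 2^r\le m_n<2^{r+1}\},\qquad \inf\emptyset=\infty .
\]
We use the following conditions, where $a,b\ge0$.
\begin{enumerate}
\item[(G)] \emph{Growth of the number of locations.} $\sum_r1/\tau_r<\infty$.
\item[(L$_{a,b}$)] \emph{Logarithmic moments.} $\E[\log^a(e+\|X\|_2)]+\E[\log^b(e+\|Y\|_2)]<\infty$.
\item[(M)] \emph{Moments of order $\beta/2$.} $\E[\|X\|_2^{\beta/2}]+\E[\|Y\|_2^{\beta/2}]<\infty$.
\end{enumerate}
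Condition (L$_{0,0}$) is void. Define the matrix $K$ by
\begin{equation}\label{eq:K}
K_{ik}=\tfrac12\big(|X_i|_{m_n}^\beta+|X_k|_{m_n}^\beta-|X_i-X_k|_{m_n}^\beta\big),\qquad\text{so that}\quad A=JKJ,
\end{equation}
and put
\[
u_i=K_{ii}/\|K\|,\qquad Q_n=\max_{i\le n}u_iu_i' .
\]
Thus $Q_n$ measures the extent to which one index dominates both samples. The first proposition shows that this is the only way for $R_n$ to be large.

\begin{proposition}\label{prop:red}
Let $X,Y$ be independent and nondegenerate, and let $\vep>0$. Almost surely,
$R_n\le C(Q_n+n^{-1+\vep})$ for all large $n$.
\end{proposition}

\begin{proposition}\label{prop:Q}
Let $X,Y$ be independent and nondegenerate.
\begin{enumerate}
\item[\rm 1.] For every $\vep>0$, $Q_n=O(n^{-1+\vep}\log m_n)$ a.s.
\item[\rm 2.] If {\rm (G)} holds then $Q_n\to0$ a.s.
\item[\rm 3.] If {\rm (L$_{a,b}$)} holds with $ab+\min(a,b)\ge1$ then $Q_n\to0$ a.s.
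\end{enumerate}
\end{proposition}
These are proved in Sections~\ref{sec:red} and \ref{sec:Q}, respectively.

\subsection{Examples}
\begin{example}
If $\log m_n=O(n/\log^{1+\delta}n)$ for some $\delta>0$, then $\tau_r\ge c\,r\log^{1+\delta}r$ for large $r$, and (G) holds. This covers a Poisson number of locations with mean $p_n$ whenever $\log p_n=O(n/\log^{1+\delta}n)$, since then $m_n\le n^2p_n$ eventually a.s. For $m_n=\lfloor2^{n/\log n}\rfloor$, $n\ge3$, we have $\tau_r\asymp r\log r$, and (G) fails.
\end{example}

\begin{example}
Let $X,Y$ be symmetric $\alpha$-stable L\'evy sheets on $[0,1]^d$, $\alpha\in(0,2)$. Their norms have moments of all orders below $\alpha$. Hence every (L$_{a,b}$) holds, whatever $\beta$ is, and (M) holds for $\beta<2\alpha$. The conditions of \cite{MMRT} require $\beta<\alpha$ for $T_n$ and $\beta<\alpha/2$ for $R_n$.
\end{example}

\subsection{Main result}
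\begin{theorem}\label{thm:main}
Let $X,Y$ be independent fields, $\beta\in(0,2)$ and $m_n\to\infty$.
\begin{enumerate}
\item[\rm 1.] For a.e.\ $\bfU$, $\E_\bfU[R_n]\le C\,n^{-1}\log n$ for all large $n$.
\item[\rm 2.] For every $\vep>0$, $R_n=O(n^{-1+\vep}\log m_n)$ a.s.
\item[\rm 3.] If {\rm (G)} holds, or if {\rm (L$_{a,b}$)} holds with $ab+\min(a,b)\ge1$, then $R_n\to0$ a.s.
\item[\rm 4.] If {\rm (M)} holds then $T_n\to0$ a.s.
\end{enumerate}
\end{theorem}
\begin{proof}
If one of the fields is degenerate then $T_n=R_n=0$ a.s. Otherwise, parts 2 and 3 follow from Propositions~\ref{prop:red} and \ref{prop:Q}. Parts 1 and 4 are derived in Section~\ref{sec:14} from the lemmas used for Proposition~\ref{prop:red}.
\end{proof}

By Fubini's theorem, each almost sure statement also holds $\P_\bfU$-a.s.\ for a.e.\ $\bfU$. Hence parts 3 and 4 contain Theorem 2.6 of \cite{MMRT}, with almost sure convergence in place of convergence in probability.

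\section{Optimality of the conditions}\label{sec:opt}
Each part of Theorem~\ref{thm:main} has a converse.

\begin{theorem}\label{thm:opt}
Let $\beta\in(0,2)$. The fields in parts {\rm 1--3} are independent and have bounded continuous paths.
\begin{enumerate}
\item[\rm 1.] There are $X,Y$ such that $\E_\bfU[R_n]\ge c\,n^{-1}\log n$ for all large $n$, whatever the locations.
\item[\rm 2.] If $m_n=\lfloor2^{n^\alpha}\rfloor$ with $\alpha\in(0,1)$, there are $X,Y$ such that $\limsup_n nR_n/\log m_n>0$ a.s.
\item[\rm 3.] If $(m_n)$ is nondecreasing, {\rm (G)} fails and $ab+\min(a,b)<1$, there are $X,Y$ satisfying {\rm (L$_{a,b}$)} such that $\limsup_nR_n=1$ a.s.
\item[\rm 4.] If $X,Y$ are independent nondegenerate fields and $T_n\to0$ a.s.\ for every sequence $m_n\to\infty$, then {\rm (M)} holds.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:counter}. The third parts of the two theorems give the following criterion.

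\begin{corollary}
Let $a,b\ge0$ and let $m_n\uparrow\infty$. Then $R_n\to0$ a.s.\ for all independent fields satisfying {\rm (L$_{a,b}$)} if and only if
\[
\sum_r\frac1{\tau_r}<\infty\qquad\text{or}\qquad ab+\min(a,b)\ge1 .
\]
For $a=b$ the second condition reads $a\ge(\sqrt5-1)/2$.
\end{corollary}

The criterion includes the boundary case and does not involve $\beta$. The almost sure rate, in contrast, is determined here only up to the factor $n^\vep$.

\section{Proof of Proposition~\ref{prop:red}}\label{sec:red}
For a fixed square-integrable function $x$, the sequence $(|x|_m^2)_m$ is a reverse martingale with mean $\|x\|_2^2$. The strong law and Doob's inequality give
\begin{equation}\label{eq:doob}
|x|_m\to\|x\|_2\quad\text{a.s.},\qquad \P\big(\sup_m|x|_m>\lambda\|x\|_2\big)\le\lambda^{-2},\quad\lambda>0 .
\end{equation}

\subsection{The denominator}
The first lemma is deterministic. It uses the Gaussian mixture representation of $t^\beta$, as do \cite{DMMST,Janson}. The minima and the four-point differences below also occur in Janson's analysis of the population distance variance.

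\begin{lemma}\label{lem:det}
Let $K,A$ be formed as in \eqref{eq:K} from points $x_1,\dots,x_n$ of a Hilbert space, $n\ge2$. Then $K$ is positive semidefinite and, with $C$ depending only on $\beta$,
\begin{equation}\label{eq:trace}
\sum_i|x_i|^\beta\le C\sqrt{\log n}\,\|K\|,\qquad\Big(\sum_i|x_i|^2\Big)^{\beta/2}\le C\|K\| .
\end{equation}
If $|x_i|\le L$ for at least $n/2$ indices then $\|A\|\le\|K\|\le12\|A\|+2nL^\beta$.
\end{lemma}
\begin{proof}
We have $t^\beta=c_\beta\int_0^\infty(1-e^{-st^2})s^{-1-\beta/2}ds$. With $g_i=e^{-s|x_i|^2}$ this gives
\[
K_{ik}=\frac{c_\beta}2\int_0^\infty\Big[(1-g_i)(1-g_k)+g_ig_k\big(e^{2s\langle x_i,x_k\rangle}-1\big)\Big]s^{-1-\beta/2}\,ds .
\]
Both summands define positive semidefinite matrices, the second by the power series of the exponential. Let $K^0$ be the contribution of the first. Then $0\preceq K^0\preceq K$, and $K^0_{ik}\ge c(|x_i|\wedge|x_k|)^\beta$ by monotonicity and scaling. The Frobenius norm is monotone on positive semidefinite matrices. So, if $y_1\ge\dots\ge y_n$ are the ordered norms $|x_i|$,
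\[
\|K\|^2\ge\|K^0\|^2\ge c\sum_{r\le n}(2r-1)y_r^{2\beta}.
\]
The Cauchy--Schwarz inequality gives the first bound in \eqref{eq:trace}. Keeping only the first $r$ terms we get $y_r^\beta\le C\|K\|/r$. The second bound follows because $\sum_r r^{-2/\beta}<\infty$.

Since $J$ is an orthogonal projection, $\|A\|\le\|K\|$. Write $K$ as the Gram matrix of vectors $\phi_i$, and let $\mu$ be their mean over $I=\{i:|x_i|\le L\}$. Then $|\mu|^2\le L^\beta$. The matrix $P=\mathrm{Id}-\one\one_I^\top/\#I$ satisfies $PJ=P$ and has operator norm at most $1+\sqrt2$. The Gram matrix of the vectors $\phi_i-\mu$ is $PKP^\top=PAP^\top$. Hence $K\preceq2PAP^\top+2L^\beta\one\one^\top$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:good}
If $X$ is nondegenerate then, for a.e.\ $\bfU$ and all large $n$,
\[
\P_\bfU\big(cn\le\|K\|\le C\|A\|\big)\ge1-2e^{-cn}.
\]
\end{lemma}
\begin{proof}
Put $H_{ijkl}=A_{ik}-A_{il}-A_{jk}+A_{jl}=-\frac12(D_{ik}-D_{il}-D_{jk}+D_{jl})$. The rows and columns of $A$ sum to zero, so
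\[
4n^{-2}\|A\|^2=n^{-4}\sum_{i,j,k,l}H_{ijkl}^2\ge n^{-4}\sum_{i,j,k,l}(H_{ijkl}^2\wedge1)=:W_n .
\]
By \eqref{eq:doob} and bounded convergence, for a.e.\ $\bfU$ the mean $\E_\bfU[W_n]$ tends to $v=\E[H_{1234}^2\wedge1]$, computed with $\|\cdot\|_2$ in place of $|\cdot|_{m_n}$. Let $x\ne y$ lie in the support of $X$ in $L^2(B)$. If $X_1,X_3$ are near $x$ and $X_2,X_4$ are near $y$, then this $H_{1234}$ is near $\|x-y\|_2^\beta$. Thus $v>0$.

Changing one $X_i$ changes $W_n$ by at most $4/n$. The bounded differences inequality \cite{McD} gives $\P_\bfU(W_n<v/2)\le e^{-cn}$ for large $n$. Next choose $L$ with $\P(\|X\|_2<L)>3/4$. For a.e.\ $\bfU$ and large $n$ we have $\P_\bfU(|X|_{m_n}\le L)\ge3/4$. Hence at least $n/2$ indices satisfy $|X_i|_{m_n}\le L$, except with probability at most $e^{-cn}$. Now apply Lemma~\ref{lem:det}.
\end{proof}

\subsection{The numerator}
Since the kernel in \eqref{eq:K} is positive semidefinite, every separable Hilbert space admits a continuous map $\Phi$ into a separable Hilbert space with
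\[
\langle\Phi(x),\Phi(y)\rangle=\tfrac12(|x|^\beta+|y|^\beta-|x-y|^\beta);
\]
this is Schoenberg's embedding \cite{Sch}. We identify $X_i$ with the vector $m_n^{-1/2}(X_i(\bfU_l))_{l\le m_n}$. For families $\phi=(\phi_i)_{i\le n}$, $\phi'=(\phi_i')_{i\le n}$ of Hilbert space vectors define the bilinear expression
\[
\Gamma(\phi,\phi')=\sum_i\phi_i\otimes\phi_i'-\frac1n\sum_i\phi_i\otimes\sum_i\phi_i' .
\]
As in \cite{Lyons,SSGF}, expanding the square gives
\begin{equation}\label{eq:gamma}
\langle A,A'\rangle=\big|\Gamma\big((\Phi(X_i)),(\Phi(Y_i))\big)\big|^2 .
\end{equation}

\begin{lemma}\label{lem:mom}
Let $n\ge2$ and let $\phi,\phi'$ be independent exchangeable families. Suppose that $|\phi_i|^2\le\alpha$, $|\phi_i'|^2\le\alpha'$, $\sum_i|\phi_i|^2\le s$ and $\sum_i|\phi_i'|^2\le s$ for constants $\alpha,\alpha',s$. Then for every integer $\nu\ge1$,
\[
\E|\Gamma(\phi,\phi')|^{2\nu}\le C_\nu\,(\alpha\alpha'+s^2/n)^\nu .
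\]
\end{lemma}
\begin{proof}
Let $h_{ik}=(\phi_i-\phi_k)\otimes(\phi_i'-\phi_k')$, so that $\Gamma=(2n)^{-1}\sum_{i\ne k}h_{ik}$. We use Hoeffding's averaging \cite{Hoe}. Up to the factor $(n-1)/(2\lfloor n/2\rfloor)\le1$, the vector $\Gamma$ is the average over all permutations $\pi$ of $\sum_{k\le n/2}h_{\pi(2k-1),\pi(2k)}$. These sums all have the same law. Interchanging $\phi_{2k-1}$ and $\phi_{2k}$ changes the sign of $h_{2k-1,2k}$ and preserves the joint law. Jensen's inequality and the Khintchine--Kahane inequality \cite[Chapter 4]{LT} therefore give
\[
\E|\Gamma|^{2\nu}\le C_\nu\,\E\Big(\sum_{k\le n/2}|h_{2k-1,2k}|^2\Big)^\nu .
\]
Here $|h_{ik}|^2\le4(|\phi_i|^2+|\phi_k|^2)(|\phi_i'|^2+|\phi_k'|^2)\le16\alpha\alpha'$. By exchangeability, for $t\le n/2$,
\[
\E\big[|\phi_1|^2\cdots|\phi_t|^2\big]\le\frac{s^t}{n(n-1)\cdots(n-t+1)}\le(2s/n)^t .
\]
Expand the $\nu$th power. There are at most $C_\nu n^t$ terms with exactly $t$ distinct values of $k$, and each has mean at most $C_\nu(\alpha\alpha')^{\nu-t}(s/n)^{2t}$. Summing over $t\le\nu$ completes the proof.
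\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We work under $\P_\bfU$. Let $\phi_i=\Phi(X_i)/\|K\|^{1/2}$. The families $\phi,\phi'$ are independent and exchangeable, $|\phi_i|^2=u_i\le1$, and $\sum_iu_i\le s:=C\sqrt{\log n}$ by \eqref{eq:trace}. By \eqref{eq:gamma}, Lemma~\ref{lem:good} and the Borel--Cantelli lemma, $R_n\le C|\Gamma(\phi,\phi')|^2$ eventually.

Fix an integer $q\ge\max(3,3/\vep)$ and put
\[
I_k=\{i:n^{-(k+1)/q}<u_i\le n^{-k/q}\},\quad0\le k<q,\qquad I_q=\{i:u_i\le1/n\}.
\]
Then $\Gamma(\phi,\phi')$ is the sum of the $(q+1)^2$ terms $\Gamma_{kl}=\Gamma(\phi\one_{I_k},\phi'\one_{I_l'})$.

\emph{Assume $k+l\ge q-2$.} Lemma~\ref{lem:mom} applies with $\alpha\alpha'\le n^{-1+2/q}$. Taking $\nu=2q$ we obtain $\P_\bfU(|\Gamma_{kl}|^2>n^{-1+3/q})\le Cn^{-2}$.

\emph{Assume $k+l\le q-3$.} Then $\#I_k\,\#I_l'\le s^2n^{(k+l+2)/q}\le s^2n^{1-1/q}$. Given their sizes, $I_k$ and $I_l'$ are independent uniform subsets of $\{1,\dots,n\}$. A union bound over subsets of size $2q$ gives
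\[
\P_\bfU\big(\#(I_k\cap I_l')\ge2q\big)\le\E_\bfU\big[(\#I_k\,\#I_l'/n)^{2q}\big]\le s^{4q}n^{-2}.
\]
Outside this event, the definition of $\Gamma$ and the Cauchy--Schwarz inequality give
\[
|\Gamma_{kl}|\le2q\sqrt{Q_n}+n^{-1}\sqrt{s\,\#I_k}\,\sqrt{s\,\#I_l'}\le2q\sqrt{Q_n}+s^2n^{-1/2}.
\]
The exceptional probabilities are summable in $n$ in both cases, and the proposition follows.
\end{proof}

\subsection{Parts 1 and 4 of Theorem~\ref{thm:main}}\label{sec:14}
{\bf 1.} The matrix $\E_\bfU[A/\|K\|]$ has zero row sums and is invariant under simultaneous permutations of rows and columns. It is therefore a multiple of $J$. Since $\tr J=\|J\|^2=n-1$, independence gives
\begin{equation}\label{eq:mean}
\E_\bfU\Big[\frac{\langle A,A'\rangle}{\|K\|\,\|K'\|}\Big]=\frac1{n-1}\,\E_\bfU\Big[\frac{\tr A}{\|K\|}\Big]\,\E_\bfU\Big[\frac{\tr A'}{\|K'\|}\Big].
\end{equation}
This is the classical formula for a permutation mean; cf.\ \cite{KHSL}. As $\tr A\le\tr K$, the right-hand side is at most $Cn^{-1}\log n$ by \eqref{eq:trace}. Lemma~\ref{lem:good} and $R_n\le1$ finish the proof.

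{\bf 4.} Let $V_i=\sup_m|X_i|_m^{\beta/2}$, so that $|\Phi(X_i)|\le V_i$. By \eqref{eq:doob}, $\E[V_1]\le C\E[\|X\|_2^{\beta/2}]$. Hence, for a.e.\ $\bfU$, the variables $V_1,V_1'$ are independent and integrable under $\P_\bfU$. Let $\Gamma$ be the vector in \eqref{eq:gamma}. Define $\Gamma^L$ by replacing $\Phi(X_i)$ with zero when $V_i>L$, and likewise for $Y$. Lemma~\ref{lem:mom} with $\alpha=\alpha'=L^2$, $s=nL^2$ gives $\E_\bfU|\Gamma^L/n|^4\le CL^8n^{-2}$. Thus $|\Gamma^L|/n\to0$ a.s. By the triangle inequality and the strong law under $\P_\bfU$,
\[
\limsup_n n^{-1}|\Gamma-\Gamma^L|\le2\,\E_\bfU\big[V_1V_1'\,\one(V_1\vee V_1'>L)\big].
\]
Letting $L\to\infty$ we get $T_n=4|\Gamma/n|^2\to0$ a.s.\qed

\section{Proof of Proposition~\ref{prop:Q}}\label{sec:Q}
For $\theta\in(0,2]$ and a finite set $I$ of positive integers define the weights
\[
w_i(m)=\frac{|X_i|_m^\theta}{1+\sum_{k\in I}|X_k|_m^\theta},\qquad i\in I .
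\]
For $j\ge1$ put
\[
M_j^{(\theta)}(m)=\max_{i<2^{j+1}}w_i(m)w_i'(m),
\]
where the $i$th term is formed with $I=\{1,\dots,2^j\}\cup\{i\}$. Shrinking $I$ increases the remaining weights, and $\|K\|,\|K'\|\ge1$ eventually by Lemma~\ref{lem:good}. So \eqref{eq:trace} shows that, almost surely, for large $j$ and $2^j\le n<2^{j+1}$,
\begin{equation}\label{eq:QM}
Q_n\le C\,M_j^{(\beta)}(m_n)\log n\qquad\text{and}\qquad Q_n\le C\big(M_j^{(2)}(m_n)\big)^{\beta/2}.
\end{equation}

\subsection{Parts 1 and 2}
\begin{lemma}\label{lem:box}
For all $\theta\in(0,2]$, $j\ge1$ and $r\ge0$,
\[
\E\Big[\max_{2^r\le m<2^{r+1}}M_j^{(\theta)}(m)\Big]\le10\cdot2^{-j}.
\]
\end{lemma}
\begin{proof}
Fix $I$. Put $X_0\equiv1$, $S_k(m)=\sum_{l\le m}X_k^2(\bfU_l)$ and $G_m=\sum_{k\in I\cup\{0\}}S_k(m)^{\theta/2}$. Then $w_i(m)=S_i(m)^{\theta/2}/G_m$. Each $S_k$ is nondecreasing, so
\[
\sum_{i\in I}|w_i(m+1)-w_i(m)|\le2\,(1-G_m/G_{m+1}).
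\]
Condition on the fields and on the empirical measure of $\bfU_1,\dots,\bfU_{m+1}$. Then $S_k(m+1)$ is fixed and, if it is positive, $S_k(m)/S_k(m+1)$ has mean $m/(m+1)$. Since $t^{\theta/2}\ge t$ on $[0,1]$, we obtain $\E[G_m/G_{m+1}]\ge m/(m+1)$. By exchangeability in $i$,
\[
\E|w_i(m+1)-w_i(m)|\le\frac2{(m+1)\,\#I},\qquad\E_\bfU[w_i(m)]\le\frac1{\#I}.
\]
Given $\bfU$, the weights $w$ and $w'$ are independent. Hence $\E[w_i(m)w_i'(m)]\le(\#I)^{-2}$ and
\[
\E\big|w_i(m+1)w_i'(m+1)-w_i(m)w_i'(m)\big|\le\frac4{(m+1)(\#I)^2}.
\]
Bound the maximum of $w_iw_i'$ over $2^r\le m<2^{r+1}$ by its initial value plus its total variation. Its mean is then at most $5\cdot4^{-j}$. Finally sum over $i<2^{j+1}$.
\end{proof}

{\bf 1.} By Markov's inequality, the maximum in Lemma~\ref{lem:box} with $\theta=\beta$ exceeds $(r+1)2^{-j(1-\vep)}$ with probability at most $10\cdot2^{-j\vep}/(r+1)$. This is summable over $j\ge1$ and $r\le2^j$. By \eqref{eq:QM}, almost surely $Q_n\le Cn^{-1+\vep}\log n\,\log m_n$ for all large $n$ with $\log_2m_n\le n/2$. For the other $n$ use $Q_n\le1$. Since $\vep$ is arbitrary, the claim follows.

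{\bf 2.} Consider the pairs $(j,r)$ for which some $n\in[2^j,2^{j+1})$ has $m_n\in[2^r,2^{r+1})$. They satisfy $2^{j+1}>\tau_r$, so the sum of $2^{-j}$ over them is at most $4\sum_r1/\tau_r<\infty$. The corresponding maxima in Lemma~\ref{lem:box}, with $\theta=2$, thus have an a.s.\ finite sum. Each pair serves only finitely many $n$, so \eqref{eq:QM} gives $Q_n\to0$.\qed

\begin{remark}
Suppose that $X,Y$ are completely observed independent random elements of separable Hilbert spaces. Section~\ref{sec:red} and \eqref{eq:QM} apply with the Hilbert norms in place of $|\cdot|_m$. The weights no longer depend on $m$, and $\E[M_j^{(\beta)}]\le2^{1-j}$. Hence the ordinary sample distance correlation has mean $O(n^{-1}\log n)$ and is a.s.\ $O(n^{-1+\vep})$, without any moment condition.
\end{remark}

\subsection{Part 3}
We now need to control all $m$ at once. The next lemma counts the changes in the proportions of a nonnegative vector martingale. It is in the spirit of the martingale jump inequalities going back to L\'epingle \cite{Lep}. What matters here is that the bound is free of the dimension and logarithmic in the size of the martingale.

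\begin{lemma}\label{lem:jump}
For $z\in[0,\infty)^I$ put $\Sigma(z)=1+\sum_iz_i$ and $w(z)=z/\Sigma(z)$. Let $(Z_t)_{1\le t\le M}$ be a martingale in $[0,\infty)^I$, and let $\lambda\ge1$, $\eta>0$. Let $\sigma_1$ be the first $t$ with $\log\Sigma(Z_t)\le\lambda$, and $\sigma_{k+1}$ the first $t>\sigma_k$ with $|w(Z_t)-w(Z_{\sigma_k})|>\eta/2$ in the Euclidean norm. Then the number $\nu$ of finite $\sigma_k$ satisfies $\E[\nu]\le1+72\lambda/\eta^2$.
\end{lemma}
\begin{proof}
The function $F=8\log\Sigma+1-|w|^2$ is nonnegative and has a bounded gradient. Given $z,\tilde z$, put $\rho=\Sigma(\tilde z)/\Sigma(z)$ and $\Delta=w(\tilde z)-w(z)$. The derivative of $w$ at $z$ in the direction $\tilde z-z$ equals $\rho\Delta$. Therefore
\[
F(z)+\langle\nabla F(z),\tilde z-z\rangle-F(\tilde z)=8(\rho-1-\log\rho)+|\Delta|^2+2(1-\rho)\langle w(z),\Delta\rangle .
\]
With $x=|\rho-1|$ we have $\rho-1-\log\rho\ge\frac14(x\wedge x^2)$. Also $|\langle w(z),\Delta\rangle|\le1\wedge|\Delta|$, and
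\[
2x(1\wedge|\Delta|)\le\tfrac12|\Delta|^2+2(x\wedge x^2).
\]
Hence $F(z)+\langle\nabla F(z),\tilde z-z\rangle-F(\tilde z)\ge\frac12|\Delta|^2$.

On $\{\sigma_1<\infty\}$ apply this to consecutive values $Z_{\sigma_k\wedge M}$ and sum over $k$. The gradient terms have mean zero by optional sampling. It follows that
\[
\tfrac18\eta^2\,\E[(\nu-1)^+]\le\E\big[F(Z_{\sigma_1})\one(\sigma_1<\infty)\big]\le8\lambda+1\le9\lambda.\qedhere
\]
\end{proof}

Take $\theta=2$ and fix $\eta\in(0,1)$. By \eqref{eq:QM} it suffices to prove
\begin{equation}\label{eq:goal}
\sum_j\P\big(\sup_mM_j^{(2)}(m)>\eta\big)<\infty .
\end{equation}

\emph{Step 1: levels.} Say that $X_i$ has level $k\ge0$ if $2^k\le\log(e+\|X_i\|_2^2)<2^{k+1}$, and let $q_k$ be the probability of this event. By (L$_{a,b}$),
\[
\sum_k2^{ak}q_k<\infty,\qquad\sum_l2^{bl}q_l'<\infty .
\]
Let $N=2^j$. By \eqref{eq:doob}, outside an event $\Omega_j$ of probability at most $4/N$, we have $\sup_m|X_i|_m\le N\|X_i\|_2$ and $\sup_m|Y_i|_m\le N\|Y_i\|_2$ for all $i<2N$.

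Let $I$ be one of the sets in the definition of $M_j^{(2)}$, and put $Z_m=(|X_i|_m^2)_{i\in I}$. Outside $\Omega_j$, if $X_i$ has level $k$ and $w_i(m)>\eta$, then $\Sigma(Z_m)\le N^2\|X_i\|_2^2/\eta$, and so
\begin{equation}\label{eq:low}
\log\Sigma(Z_m)\le\lambda_k:=2^{k+1}+2j+\log(1/\eta).
\end{equation}

\emph{Step 2: counting pairs of dominant indices.} If \eqref{eq:low} holds, let $\mathcal D_k(m)$ be the set of $i\in I$ such that $X_i$ has level $k$ and $w_i(m)>\eta$. Otherwise let $\mathcal D_k(m)=\emptyset$. Put
\[
\Pi_{kl}=\bigcup_m\mathcal D_k(m)\times\mathcal D_l'(m).
\]
We claim that
\begin{equation}\label{eq:pairs}
\E[\#\Pi_{kl}]\le C\min\big\{\lambda_k+\lambda_l,\ Nq_k\lambda_l,\ N^2q_kq_l'\big\}.
\end{equation}
By monotone convergence we may restrict the union to $m\le M$. Given the fields, $Z_M,Z_{M-1},\dots,Z_1$ is a martingale. Apply Lemma~\ref{lem:jump} to it with $\lambda=\lambda_k$, and to its counterpart for $Y$ with $\lambda=\lambda_l$. This gives counts $\nu,\nu'$ with $\E[\nu]\le C\lambda_k$ and $\E[\nu']\le C\lambda_l$.

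Before the first stopping time, $\mathcal D_k(m)$ is empty. From each stopping time until just before the next, it is contained in the set of indices whose weight at that stopping time exceeds $\eta/2$. This set has at most $2/\eta$ elements. The same holds for $Y$, and the two families of stopping times start at most $\nu+\nu'$ time intervals. If $n_k$ is the number of $X_i$, $i\in I$, of level $k$, we conclude that
\[
\#\Pi_{kl}\le\min\big\{4\eta^{-2}(\nu+\nu'),\ 2\eta^{-1}n_k\nu',\ n_kn_l'\big\}.
\]
The variable $n_k$ depends only on the $X_i$, while $\nu'$ and $n_l'$ depend only on the $Y_i$ and $\bfU$. Taking expectations proves \eqref{eq:pairs}.

The joint law is unchanged if the $X_i$, $i\in I$, and the $Y_i$, $i\in I$, are permuted separately. Hence $\P((i,i)\in\Pi_{kl})=\E[\#\Pi_{kl}]/(\#I)^2$. Outside $\Omega_j$, the inequality $w_i(m)w_i'(m)>\eta$ forces $(i,i)\in\Pi_{kl}$ for some $k,l$. Sum over $i<2N$. The hypotheses are symmetric in $(X,a)$ and $(Y,b)$, so we need only treat $l\le k$. Thus \eqref{eq:goal} follows from
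\begin{equation}\label{eq:triple}
\sum_{j\ge1}\sum_{l\le k}t_{jkl}<\infty,\qquad t_{jkl}=\min\big\{(2^k+j)2^{-j},\ (2^l+j)q_k,\ 2^jq_kq_l'\big\}.
\end{equation}

\emph{Step 3: summation.} The condition $ab+\min(a,b)\ge1$ gives $b>0$ and $a\ge a_0:=1/(1+b)$. So the sequences $\alpha_k=2^{a_0k}q_k$ and $\alpha_l'=2^{bl}q_l'$ are summable.

First consider the terms with $2^l<j$. For each $j$ there are at most $j$ such $l$, and $t_{jkl}\le Cj\min(2^{k-j},2^{-a_0k})$. Splitting at $k=j/2$ shows that their sum over $k,l$ is at most $Cj^22^{-a_0j/2}$. This is summable in $j$.

Now consider the terms with $j\le2^l\le2^k$, where we may assume $q_kq_l'>0$. Put $x=(2^kq_kq_l')^{1/2}$ and $y=2^lq_k$. For a real number $j_0$ depending on $k,l$,
\[
t_{jkl}\le2\min\big\{2^{k-j},\,2^jq_kq_l',\,y\big\}=2\min\big\{x\,2^{-|j-j_0|},\,y\big\}.
\]
The sum of these terms over $j$ is therefore at most $C\min\{x,\,x^{a_0}y^{1-a_0}\}$. Let $\delta=l-a_0k$. Since $1-a_0=a_0b$,
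\[
x=(\alpha_k\alpha_l')^{1/2}\,2^{-b\delta/2},\qquad y=\alpha_k2^\delta .
\]
Use the bound $x$ when $\delta\ge0$ and the bound $x^{a_0}y^{1-a_0}$ when $\delta<0$. In both cases the sum over $j$ is at most
\[
C(\alpha_k+\alpha_l')\,2^{-a_0b|l-a_0k|/2}.
\]
The last factor has bounded sums over $l$ for fixed $k$, and over $k$ for fixed $l$. This proves \eqref{eq:triple} and the proposition.\qed

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:counter}
\subsection{Part 1}
Let $X$ be constant on $B$, with a value $\zeta$ satisfying $\P(\zeta>t)=t^{-\beta}$, $t\ge1$. Let $Y$ be an independent copy. The locations play no role, and the argument for \eqref{eq:mean} gives
\[
\E[R_n]=(n-1)^{-1}\big(\E[\tr A/\|A\|]\big)^2 .
\]
For $0<x\le y$ we have $0\le x^\beta+y^\beta-(y-x)^\beta\le x^\beta+2xy^{\beta-1}$. Since $\beta<2$, integration gives $\E[K_{12}^2\one(\zeta_1\le\zeta_2)\mid\zeta_2]\le C\zeta_2^\beta$. The event $E_n=\{\max_{i\le n}\zeta_i^\beta\le n\}$ has probability tending to $1/e$, and
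\[
\E[\|K\|^2\one_{E_n}]\le Cn^2\,\E[\zeta^\beta\one(\zeta^\beta\le n)]+n\,\E[\zeta^{2\beta}\one(\zeta^\beta\le n)]\le Cn^2\log n .
\]
Hence $\|A\|\le Cn\sqrt{\log n}$ with probability at least $1/3$ for large $n$.

With probability tending to one, at least half of the $\zeta_k^\beta$ are at most $4$. Since $|x-y|^\beta\ge x^\beta/2-y^\beta$ for $x,y>0$, we then have
\[
\tr A=\frac1{2n}\sum_{i,k}|\zeta_i-\zeta_k|^\beta\ge\frac18\sum_i\zeta_i^\beta-2n .
\]
By the weak law of large numbers with truncation, $\sum_i\zeta_i^\beta/(n\log n)\to1$ in probability. Thus $\E[\tr A/\|A\|]\ge c\sqrt{\log n}$.\qed

\subsection{Narrow peaks}
For $\mathbf t\in B$ let $\chi(\mathbf t)$ be the probability that the first coordinate of $\bfU_1$ does not exceed that of $\mathbf t$. The function $\chi$ is continuous, and the $\chi(\bfU_l)$ are iid uniform on $(0,1)$. Take a continuous $f:[0,\infty)\to[0,1]$ equal to one on $[0,3/4]$ and to zero on $[1,\infty)$. Put
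\[
f_r=2^{r/2}f(2^r\chi),\qquad r\ge0 .
\]
These functions are nonnegative, bounded and continuous, and $\|f_r\|_2\le1$.

\begin{lemma}\label{lem:peak}
Let $0\le\tilde r\le r$ and $2^r\le m<2^{r+1}$. Let $V(m,\tilde r)$ be the event that
\[
|f_k|_m=0\ \text{ for all }k>r,\qquad|f_r|_m^2\wedge|f_{\tilde r}|_m^2\ge\tfrac18,\qquad\sup_k|f_k|_m^2\le3200 .
\]
Then $\P(V(m,\tilde r))\ge1/3200$.
\end{lemma}
\begin{proof}
With probability $(1-2^{-r-1})^m\ge1/4$, all $\chi(\bfU_l)$, $l\le m$, exceed $2^{-r-1}$. This gives the first property. Condition on this event and let $k\le r$. The number of $l\le m$ with $\chi(\bfU_l)\le\frac34 2^{-k}$ is binomial with mean $\mu\ge m2^{-k}/4\ge1/4$. By the Paley--Zygmund inequality it is at least $\mu/2$ with probability at least $1/20$, and then $|f_k|_m^2\ge1/8$. These events, for $k=r$ and $k=\tilde r$, are decreasing in the conditionally independent variables $\chi(\bfU_l)$. By Harris's inequality they are positively correlated. So the first two properties hold with probability at least $1/1600$.

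Finally, $|f_k|_m^2\le2^km^{-1}\#\{l\le m:\chi(\bfU_l)\le2^{-k}\}$, and the right-hand side is a martingale in $k$ with mean one. By Doob's inequality the third property fails with probability at most $1/3200$.
\end{proof}

We use two further facts. First, for events $V_k$ and constants $c_k\ge0$,
\begin{equation}\label{eq:div}
\inf_k\P(V_k)>0,\quad\sum_kc_k=\infty\qquad\Longrightarrow\qquad\P\Big(\sum_kc_k\one_{V_k}=\infty\Big)>0 .
\end{equation}
Otherwise the random sum would be bounded on an event $E$ with $\P(E^c)<\frac12\inf_k\P(V_k)$, although its integral over $E$ is infinite. Second, $\limsup R_n$ and $\limsup nR_n/\log m_n$ are invariant under finite permutations of the iid triples $(X_i,Y_i,\bfU_i)$, because $m_n\to\infty$. By the Hewitt--Savage law it suffices to prove parts 2 and 3 with positive probability.

\subsection{Part 2}
Here $\tau_r=\lceil r^{1/\alpha}\rceil$ for $r\ge1$, and $\pi_r=(r\tau_r)^{-1/2}$ is summable. Let $X=\sum_{r\ge50}\xi_rh_rf_r$, with independent Bernoulli$(\pi_r)$ variables $\xi_r$ and constants $h_r>0$ chosen below. The sum is a.s.\ finite. Let $Y$ be an independent copy.

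For $n=\tau_r$ let $I$ be the set of $i\le n$ for which $X_i$ contains the $r$th term. Put
\[
G_r=\{\#(I\cap I')=1,\ \#I\le5n\pi_r,\ \#I'\le5n\pi_r\}.
\]
The first condition has probability $n\pi_r^2(1-\pi_r^2)^{n-1}\ge1/(2r)$. Given this condition, $\#I-1$ and $\#I'-1$ have means at most $n\pi_r$, and $n\pi_r\ge1$. Markov's inequality gives $\P(G_r)\ge1/(4r)$.

Fix $h_k$ for $k<r$ and let $h_r\to\infty$. Uniformly on $V(m_n,r)$, the matrix $D/(h_r|f_r|_{m_n})^\beta$ tends to $(|\one_I(i)-\one_I(k)|)_{i,k}$. For this distance matrix, $A=J\one_I\one_I^\top J$. Hence, uniformly on $V(m_n,r)\cap G_r$, the statistic $R_n$ tends to
\[
\frac{(1-\#I\,\#I'/n)^2}{\#I\,(1-\#I/n)\,\#I'\,(1-\#I'/n)}\ge\frac r{100\,n},
\]
where we used $\#I\,\#I'\le25n/r$. Choose the $h_r$ recursively so that $R_n\ge r/(200n)$ on this event. The $G_r$ are independent of each other and of $\bfU$. By \eqref{eq:div} and the second Borel--Cantelli lemma under $\P_\bfU$, infinitely many of the events $V(m_{\tau_r},r)\cap G_r$ occur with positive probability. Since $\log m_{\tau_r}\le r+1$, the claim follows.\qed

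\subsection{Part 3}
\emph{The construction.} By symmetry assume $a(1+b)<1$, and choose $\gamma$ with $a<\gamma<1/(1+b)$. For $j\ge1$ let $\kappa_j$ be the number of $r$ with $2^j\le\tau_r<2^{j+1}$. The finite $\tau_r$ are distinct, so $\kappa_j\le2^j$. Since (G) fails, $\sum_j\kappa_j2^{-j}=\infty$. Put
\[
\ell_j=\lfloor\kappa_j^{1-\gamma}\rfloor,\qquad\ell_j'=\lfloor\kappa_j^\gamma\rfloor,\qquad\text{so that}\quad\kappa_j/4\le\ell_j\ell_j'\le\kappa_j .
\]
Select $\ell_j\ell_j'$ of these values $r$. Label them $r(j,t,s)$, $1\le t\le\ell_j'$, $1\le s\le\ell_j$, increasingly in the lexicographic order of $(t,s)$. Since $(m_n)$ is nondecreasing, $r(j,t,s)$ is increasing in the lexicographic order of all triples.

Define heights $h(j,t,s)$ by running through the triples in this order, starting from the value one and multiplying by $2^{2j/\beta}$ on reaching each triple $(j,t,s)$. Define $h'(j,t)$ in the same way from the pairs $(j,t)$, $1\le t\le\ell_j'$. All factors are at least two, and
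\[
\log h(j,t,s)\le Cj2^j,\qquad\log h'(j,t)\le Cj2^{\gamma j}.
\]
Let $\Lambda_j,\Lambda_j'$, $j\ge1$, be independent. The variable $\Lambda_j$ takes each of the values $1,\dots,\ell_j$ with probability $2^{-j-1}$ and is zero otherwise; $\Lambda_j'$ is defined likewise with $\ell_j'$. Set
\[
X=\sum_{j,t,s}\one(\Lambda_j=s)\,h(j,t,s)\,f_{r(j,t,s)},\qquad Y=\sum_{j,t}\one(\Lambda_j'=t)\,h'(j,t)\,f_{r(j,t,1)} .
\]
As locations are added, the label $s$ of the highest visible peak of $X$ thus runs through all its values while the label $t$ for $Y$ stays fixed.

We have $\P(\Lambda_j\ne0)\le2^{-\gamma j}$ and $\P(\Lambda_j'\ne0)\le2^{-(1-\gamma)j}$. So both sums are a.s.\ finite, and the paths are bounded and continuous. The norm of each field is at most twice the largest height present. Therefore
\begin{align*}
\E[\log^a(e+\|X\|_2)]&\le1+C\sum_j(j2^j)^a\,2^{-\gamma j}<\infty,\\
\E[\log^b(e+\|Y\|_2)]&\le1+C\sum_j(j2^{\gamma j})^b\,2^{-(1-\gamma)j}<\infty .
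\end{align*}

\emph{Events on which $R_n$ is near one.} Fix a triple and put $r=r(j,t,s)$, $n=\tau_r$ and $V_{jts}=V(m_n,r(j,t,1))$. Let $G_{jts}$ be the event that, among the first $n$ observations, exactly one has $\Lambda_j=s$, exactly one has $\Lambda_j'=t$, and both have the same index $i$.

On $V_{jts}\cap G_{jts}$ all terms of $X$ later than $(j,t,s)$ vanish at the observed locations. Hence $|X_i|_{m_n}\ge h(j,t,s)/\sqrt8$, whereas $|X_k|_{m_n}\le C2^{-2j/\beta}h(j,t,s)$ for $k\le n$, $k\ne i$. This gives $\sum_{k\ne i}K_{kk}\le C2^{-j}K_{ii}$. Since $K_{kl}^2\le K_{kk}K_{ll}$, we obtain, with $e_i$ the $i$th unit vector,
\[
\big\|A/K_{ii}-Je_ie_i^\top J\big\|\le\big\|K/K_{ii}-e_ie_i^\top\big\|\le C2^{-j/2}.
\]
The terms of $Y$ later than $(j,t)$ also vanish at the observed locations, so the same bound holds for $A'/K_{ii}'$. As $\|Je_ie_i^\top J\|=1-1/n$, we conclude that $R_n\ge1-C2^{-j/2}$ on $V_{jts}\cap G_{jts}$.

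\emph{These events occur infinitely often.} Since $2^j\le n<2^{j+1}$,
\[
2^{-j}/64\le\P(G_{jts})=n\,4^{-j-1}(1-2^{-j-1})^{2n-2}\le2^{-j}.
\]
Two distinct events $G_{jts}$ with the same $j$ require two different observations, each with a prescribed pair of labels. Their intersection thus has probability at most $4^{-j}$.

Let $H_j=\bigcup_{t,s}(V_{jts}\cap G_{jts})$ and $v_j=\sum_{t,s}\one_{V_{jts}}\le2^j$. The second moment inequality gives
\[
\P_\bfU(H_j)\ge\frac{(v_j2^{-j}/64)^2}{v_j2^{-j}+v_j^24^{-j}}\ge c\,v_j2^{-j}.
\]
We have $\sum_j\ell_j\ell_j'2^{-j}=\infty$. By Lemma~\ref{lem:peak} and \eqref{eq:div}, $\sum_j\P_\bfU(H_j)=\infty$ with positive probability. Given $\bfU$, the events $H_j$ are independent, because $H_j$ involves only the labels with index $j$. So infinitely many $H_j$ occur with positive probability, and then $\limsup R_n=1$.\qed

\subsection{Part 4}
Let $\Phi$ be Schoenberg's embedding of $L^2(B)$, put $\phi_i=\Phi(X_i)$, and let $\Gamma_n$ be formed from the first $n$ pairs $(\phi_i,\phi_i')$. By \eqref{eq:doob} we can choose $m_n\to\infty$ with $\P(|T_n-4|\Gamma_n/n|^2|>1/n)\le n^{-2}$. The hypothesis then gives $\Gamma_n/n\to0$ a.s. With bars denoting sample means,
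\[
\Gamma_n-\Gamma_{n-1}=\tfrac{n-1}n\,(\phi_n-\bar\phi_{n-1})\otimes(\phi_n'-\bar\phi_{n-1}').
\]
Choose $\delta>0$ with $\P(|\phi_1'-\phi_2'|>2\delta)>0$. Almost surely, only finitely many of the events
\[
\{|\phi_n-\bar\phi_{n-1}|>n,\ |\phi_n'-\bar\phi_{n-1}'|>\delta\}
\]
occur. Given the first $n-1$ observations, the $n$th event has probability at least
$\frac14\P(|\phi_1-\phi_2|>2n)\,\P(|\phi_1'-\phi_2'|>2\delta)$.
The conditional Borel--Cantelli lemma shows that $\sum_n\P(|\phi_1-\phi_2|>2n)<\infty$. Since $|\phi_1-\phi_2|=\|X_1-X_2\|_2^{\beta/2}$, this gives $\E[\|X\|_2^{\beta/2}]<\infty$. The same argument applies to $Y$.\qed

\end{document}
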